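# The wreath product of pseudomonads is a forgetful functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capucci and Myers showed that the double category of contextful arrows of a contextad is a wreath product, and that this construction is a trifunctor. Their proof uses a partly conjectural theory of free Kleisli cocompletions of tricategories. We give an elementary, unconditional proof. When the Kleisli completion is written in terms of bimodules, the wreath product only forgets structure. It preserves composition because a basis of a basis is a basis.

## 1. The theorem

We use the setting of [CM]. A *paradise* is a 2-category $\mathbb K$ with a class of *display maps*. The class contains the isomorphisms and is closed under composition. Strict 2-pullbacks of display maps exist and are display. Arrow objects $C^\downarrow$ exist, and their domain projections are display. We describe maps between strict 2-limits on generalised elements, so the reader may pretend that $\mathbb K=\mathbf{Cat}$.

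The tricategory $\mathrm{dSpan}$ consists of spans $B\xleftarrow{p}E\xrightarrow{d}C$ with $p$ display, strict maps of spans, and 2-cells that are identities over both feet. Composition is by pullback and is written $\ltimes$, in diagrammatic order. Its pseudomonads are pseudocategories, which in $\mathbf{Cat}$ are double categories.

A *colax map* of spans $(k,\xi):E\to E'$ has $p'k=p$ and $\xi:d'k\Rightarrow d$. A cell between colax maps is a 2-cell $\sigma:k\Rightarrow k'$ over $B$ with $\xi'\circ d'\sigma=\xi$.

In $\mathrm{fSpan}$ the left legs are cloven fibrations: the map $\eta:E\to B{\downarrow}p$ has a chosen right adjoint over $B$. We write $\bar b:b^*e\to e$ for the resulting cartesian lifts. The maps are the colax maps with $k$ cartesian. The horizontal composite of $(k,\xi)$ and $(h,\zeta)$ sends $(e,y)$ to $(ke,h(\xi_e^*y))$, with 2-cell $\zeta_y\circ d'h\bar\xi_e$.

A *contextad* is a pseudomonad $C\xleftarrow{p}M\xrightarrow{d}C$ in $\mathrm{fSpan}$. We write $(I,\varepsilon)$ for its unit, $(\otimes,\delta)$ for its multiplication, and $\alpha,\lambda,\rho$ for its constraints. In [CM], $dP$ is written $A\odot P$, where $A=pP$. The pseudocategory $\mathrm{Ctx}(M)$ is carried by $M\ltimes C^\downarrow$, so its loose arrows are pairs $(P,\,f:dP\to B)$. Its identities are $(I,\varepsilon)$, and
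$$(P,f)\,(Q,g)=(P\otimes f^*Q,\ g\circ d\bar f\circ\delta).\tag{1}$$
Its constraints are $\alpha,\lambda,\rho$, composed with the canonical comparisons between cartesian lifts.

For a tricategory $\mathcal T$, the objects of $\mathrm{KL}(\mathcal T)$ are the pseudomonads in $\mathcal T$. The hom from $(A,R)$ to $(B,S)$ is
$$\mathrm{Alg}\big(R\ltimes-,\ \mathrm{Kl}(-\ltimes S,\ \mathcal T(A,B))\big).\tag{2}$$
Thus a 1-cell is an arrow $F:A\to B$ with a coherent *intertwiner* $R\ltimes F\to F\ltimes S$. A *wreath* is a pseudomonad in $\mathrm{KL}(\mathcal T)$.

**Theorem** ([CM, Theorems 5.18 and 5.19]). *For every paradise:*

**(a)** *The assignment $C\mapsto C^\downarrow$ identifies $\mathrm{fSpan}$ with the full subtricategory of $\mathrm{KL}(\mathrm{dSpan})$ on the arrow monads. So contextads are the wreaths around arrow monads.*

**(b)** *There is a wreath product trifunctor $\wr:\mathrm{KL}(\mathrm{KL}(\mathrm{dSpan}))\to\mathrm{KL}(\mathrm{dSpan})$.*

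**(c)** *The composite trifunctor*
$$\mathrm{KL}(\mathrm{fSpan})\hookrightarrow\mathrm{KL}(\mathrm{KL}(\mathrm{dSpan}))\xrightarrow{\ \wr\ }\mathrm{KL}(\mathrm{dSpan})$$
*sends each contextad $M$ to $\mathrm{Ctx}(M)$.*

Like [CM], we work with the explicit presentation (2) of $\mathrm{KL}$. The constraints of $\mathrm{fSpan}$ are defined there by transport from $\mathrm{KL}(\mathrm{dSpan})$, so the content of (a) is that homs and composition agree.

### Previous work

The only proof I know is that of [CM]. It obtains $\wr$ from the universal property of $\mathrm{KL}$ as a free tricocompletion. This relies on Miranda's categorification [Mi] of the theory of Lack and Street [LS], and part of the universal property is conjectural [CM, §5.4]. The proof then assumes that $\wr$ is given by the Lack–Street formula [CM, Remark 5.20].

Buckley and Garner [BG] have since built related span-like double categories from pseudo-distributive laws. A general contextad supplies only a wreath.

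### What is new

We construct $\wr$ by applying the bimodule construction to a strict forgetful map (Theorem 4). The multiplication and constraints of a wreath product are then those of the wreath itself, so no coherence needs checking for them. The same holds for morphisms in every dimension.

This removes tricategorical colimits, strictification to Gray-categories, the conjecture and the assumed formula. We neither use nor prove the conjectured freeness of $\mathrm{KL}$. We do check that $\wr$ has the Lack–Street formula and produces Kleisli objects.

Sections 2–4 construct $\mathrm{KL}$ from scratch, whereas [CM] imports it. Sections 5 and 6 prove the theorem. We quote two classical results: coherence for bicategories [MP], and the description of algebras for colax idempotent 2-monads, stated in Section 6.

Several ideas are borrowed. One dimension lower, the description of the Lack–Street completions by bimodules free on one side appears in [La], and wreaths are related to rings in bimodules in [BC]. Deriving coherence from universal multimaps is Hermida's method [He], and Schaumann [Sc] treats bimodule categories in a similar way. Forming bimodules without assuming tensor products follows [Le, CS]. Lemma 5 follows an idea of Street [St] and of [CM], and is reproved here.

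## 2. Tricategories from operations

A *virtual tricategory* $\mathcal V$ has objects, arrows, and a category $\mathcal V(\Gamma;Y)$ for each path of arrows $\Gamma=(X_1,\dots,X_n)$, $n\ge0$, and each parallel arrow $Y$. The objects of this category are *operations*, written $\phi(x_1,\dots,x_n)$. Its morphisms are *cells*. There are identity operations and substitution functors, which are strictly associative and unital.

Functoriality of substitution says that cells applied at different places in a term commute. We call this *naturality*. A *map* of virtual tricategories preserves everything strictly. Arrows, unary operations and cells form 2-categories $\mathcal V(A,B)$.

An operation $u:\Gamma\to Z$ is *universal* if substituting it gives equivalences
$$\mathcal V(\Delta,Z,\Delta';W)\simeq\mathcal V(\Delta,\Gamma,\Delta';W)$$
for all $\Delta,\Delta',W$. We call $\mathcal V$ *representable* if every path is the source of a universal operation.

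By two-out-of-three, the result of substituting universal operations into $v$ is universal if and only if $v$ is. So representability need only be checked for paths of length $0$ and $2$. Universal operations with the same source differ by an equivalence. Hence a map preserves all universal operations once it preserves one for each such path.

The basic example is $\mathsf{Sp}$. Its arrows are those of $\mathrm{dSpan}$, and its operations are the span maps $X_1\ltimes\dots\ltimes X_n\to Y$. The identity map of the iterated pullback is universal.

**Lemma 1.** *A representable $\mathcal V$ gives a tricategory $|\mathcal V|$ with homs $\mathcal V(A,B)$, whose composites $X\ltimes Y$ and identity arrows are targets of universal operations. A map between representable virtual tricategories that preserves universal operations gives a trifunctor, with the same action on objects and homs.*

*Proof.* Fix objects $A_0,\dots,A_n$. Let $\mathrm{Univ}_n$ be the following 2-category. Its objects are the universal operations $u:X_1,\dots,X_n\to Z$ along these objects. A 1-cell $u\to u'$ consists of unary operations $k_i:X_i\to X_i'$ and $k:Z\to Z'$, with an invertible cell $ku\cong u'(k_1,\dots,k_n)$. A 2-cell is a compatible family of cells.

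The source 2-functor $\mathrm{Univ}_n\to\prod_i\mathcal V(A_{i-1},A_i)$ is surjective on objects. By universality, its hom-functors are surjective on objects and fully faithful. Lifting cell by cell gives three facts.

1. Every 2-functor into the product lifts to a pseudofunctor into $\mathrm{Univ}_n$.
2. Any two lifts are joined by a pseudonatural adjoint equivalence over the identity.
3. Any two parallel 1-cells over the identity are joined by a unique 2-cell over the identity. It is invertible, and for parallel transformations these 2-cells form a modification.

Choose lifts of the identity for $n=2$ and $n=0$. Their targets define $\ltimes$ and the identity arrows. Substitution is 2-functorial and strictly associative on the $\mathrm{Univ}_n$. So each bracketed word in $n$ letters and some units defines a lift, whose target is the composite named by that word.

Choose the associativity and unit equivalences by fact 2, choose the four modifications of a tricategory [Gu] by fact 3, and take targets. By substitution, every whiskered constraint and every functoriality or naturality cell occurring in an axiom also lifts over the identity. The two sides of an axiom are therefore targets of parallel 2-cells over the identity. They agree by fact 3.

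A map $H$ preserving universal operations acts on each $\mathrm{Univ}_n$, compatibly with substitution. So words such as $HX\ltimes HY$ and $H(X\ltimes Y)$ define lifts of $H\times\dots\times H$. Fact 2 supplies the two equivalences of a trifunctor. Fact 3 supplies its three modifications and both axioms. ∎

Choosing the pullbacks gives $|\mathsf{Sp}|=\mathrm{dSpan}$.

## 3. Bimodules

A *pseudomonad* in $\mathcal V$ is an arrow $S:A\to A$ with operations $ab$ and $1$, and invertible cells $(ab)c\cong a(bc)$ and $1a\cong a\cong a1$, satisfying the pentagon and triangle axioms.

A *bimodule* $X:R\to S$ between pseudomonads is an arrow with operations $rx$ and $xs$. It has invertible associators for the words $rr'x$, $rxs$, $xss'$, and unitors $1x\cong x\cong x1$. These satisfy every pentagon and triangle that makes sense. One-sided modules are defined likewise.

The categories $\coprod_\Gamma\mathcal V(\Gamma;R)$, $\coprod_\Gamma\mathcal V(\Gamma;X)$ and $\coprod_\Gamma\mathcal V(\Gamma;S)$ are then the nonempty homs of an ordinary bicategory with two objects. By the coherence theorem [MP], parallel formal composites of associators and unitors are equal. We call these composites *rebracketings* and usually leave them implicit.

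An operation $\phi:X_1,\dots,X_n\to Y$ between bimodules has $n+1$ *gaps*, each labelled by a pseudomonad. A *slide* is an invertible cell that moves a variable $a$ of that pseudomonad across the gap:
$$
\begin{aligned}
a\,\phi(x_1,\dots)&\to\phi(ax_1,\dots),\\
\phi(\dots,x_ia,x_{i+1},\dots)&\to\phi(\dots,x_i,ax_{i+1},\dots),\\
\phi(\dots,x_na)&\to\phi(\dots,x_n)\,a.
\end{aligned}
$$
For $n=0$ a slide is a cell $a\phi\to\phi a$. A *balanced operation* is equipped with a slide at every gap, subject to two axioms.

- **(B1)** Sliding $1$ is a rebracketing. Sliding $ab$ is sliding $b$ and then $a$.
- **(B2)** Slides at different gaps commute.

Pseudomonads, bimodules, balanced operations, and cells commuting with all slides form a virtual tricategory $\mathrm{Mod}(\mathcal V)$.

To check this, draw a substituted operation as a planar tree. A variable crosses one of its gaps by crossing, in order, the gaps of the vertices that border the corresponding region. This defines the slides, strictly associatively and unitally.

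Moves of two variables across different gaps of vertices commute. If the gaps belong to one vertex this is (B2), and otherwise it is naturality. This proves (B2) for the tree. For (B1), apply (B1) at each vertex, and then postpone every move of $a$ until $b$ has finished. Finally, a cell at a vertex commutes with the slides there by assumption, and with all others by naturality.

Two facts are immediate from the definitions.

- A map $H:\mathcal V\to\mathcal W$ induces a map $\mathrm{Mod}(H):\mathrm{Mod}(\mathcal V)\to\mathrm{Mod}(\mathcal W)$.
- Forgetting multiplications, actions and slides is a map $U:\mathrm{Mod}(\mathcal V)\to\mathcal V$.

## 4. Bases

Let $\mathcal V$ be representable. A *basis* of a right $S$-module $X$ is a unary operation $i:F\to X$ such that $i(f)s:F,S\to X$ is universal. We write $f$ for $i(f)$. By universality, a cell with a variable $x$ in $X$ may be defined, and an equation between such cells checked, at $x=fs$.

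For a left $S$-module $Y$, let $\mathrm{Bal}(\Gamma,X,Y,\Delta;W)$ be the category of operations with a single slide, between $X$ and $Y$, satisfying (B1). Its morphisms are the cells commuting with that slide. Here $\Gamma,\Delta,W$ carry no actions.

**Lemma 2.** *Restriction to a basis is an equivalence*
$$\mathrm{Bal}(\Gamma,X,Y,\Delta;W)\simeq\mathcal V(\Gamma,F,Y,\Delta;W).$$
*The same holds with $Y,\Delta$ omitted, $W$ a right module, and the slide at the last gap.*

*Proof.* We suppress $\Gamma$ and $\Delta$. Let $\phi,\phi'$ have slides $\beta,\beta'$, and let $\tau$ be a cell between their restrictions. An extension $\sigma$ of $\tau$ that commutes with slides must satisfy
$$\sigma(fs,y)=\beta'^{-1}\circ\tau(f,sy)\circ\beta .$$
This formula defines a unique cell $\sigma$. It extends $\tau$ by the first half of (B1). It commutes with sliding $a$ at $x=fs$ by the second half of (B1), applied to $sa$. So restriction is fully faithful.

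Given $\psi(f,y)$, choose $\phi$ with $\phi(fs,y)\cong\psi(f,sy)$. Define its slide at $x=fs$ by
$$\phi((fs)a,y)\cong\phi(f(sa),y)\cong\psi(f,(sa)y)\cong\psi(f,s(ay))\cong\phi(fs,ay).$$
Axiom (B1) holds by coherence for the words $s1y$ and $saby$. Setting $s=1$ shows that $\phi$ restricts to $\psi$ up to isomorphism.

For the last statement, replace $\psi(f,sy)$ by $\psi(f)s$, and $\tau(f,sy)$ by $\tau(f)s$. ∎

**Proposition 3.** *Let $X:R\to S$ be a bimodule with basis $F$, and let $Y:S\to T$ be a bimodule.*

**(i)** *There is a universal operation $X,Y\to Z$ in $\mathrm{Mod}(\mathcal V)$. A balanced operation $u(x,y)$ is universal if and only if $u(f,y)$ is universal in $\mathcal V$.*

**(ii)** *If $Y$ has basis $G$, then $Z$ has basis $F\ltimes G$.*

**(iii)** *The operation $1:()\to S$ is universal in $\mathrm{Mod}(\mathcal V)$, and the bimodule $S$ has the identity arrow as a basis.*

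*Proof.* (i) Put $Z=F\ltimes Y$. By Lemma 2, extend the universal operation $F,Y\to Z$ to an operation $u(x,y)$ with a middle slide. By Lemma 2 and two-out-of-three, substituting $u$ gives equivalences
$$\mathcal V(\Gamma,Z,\Delta;W)\simeq\mathrm{Bal}(\Gamma,X,Y,\Delta;W).\tag{3}$$

*The actions on $Z$.* The operations $u(rx,y)$ and $u(x,yt)$ inherit middle slides. So (3) gives operations $rz$ and $zt$, with cells
$$r\,u(x,y)\cong u(rx,y),\qquad u(x,yt)\cong u(x,y)\,t$$
that commute with the middle slide. Take these as the outer slides of $u$.

Applied from the inside out, they identify any bracketed word in $r$'s, $u(x,y)$ and $t$'s with $u$ of a word in $X$ and a word in $Y$. Using (3), define the associators and unitors of $Z$ to correspond to the rebracketings of these two words. Then (B1) and (B2) hold for $u$ by definition. By naturality, each pentagon or triangle of $Z$ corresponds to a diagram of rebracketings in $X$ and $Y$, so it commutes.

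*Universality.* Let $u$ be any balanced operation with $u(f,y)$ universal, so that (3) holds. Let $\phi:\Gamma,X,Y,\Delta\to W$ be balanced. By (3) we may assume that $\phi$, with its slide between $X$ and $Y$, is $\psi u$ for some operation $\psi$.

By (B2), every other slide of $\phi$, and each outer slide of $u$, is a morphism in a category $\mathrm{Bal}$. So (3) gives unique slides for $\psi$ such that the slides of $\psi u$ are those of $\phi$. Substitute $u$ into (B1) or (B2) for $\psi$, and compose with the invertible outer slides of $u$. The result is the same axiom for $\phi$. Since (3) is faithful, $\psi$ is balanced.

Likewise, a cell $\psi u\to\psi'u$ that commutes with all slides comes from a unique cell $\psi\to\psi'$, and this commutes with slides by faithfulness. Hence $u$ is universal. Any other universal operation differs from $u$ by an equivalence, which gives the converse.

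(ii) The operation $u(f,g)t\cong u(f,gt)$ is a composite of universal operations of $\mathcal V$. Factor $u(f,g)$ through $F\ltimes G$ and apply two-out-of-three.

(iii) The operation $1$ is balanced by the rebracketing $a1\cong1a$. The identity arrow is a basis because $1s\cong s$.

Given a balanced $\phi:\Gamma,\Delta\to W$, put
$$\hat\phi(\dots,x,s,y,\dots)=\phi(\dots,xs,y,\dots),$$
or $\hat\phi=s\,\phi(\dots)$ if $\Gamma$ is empty. The slide just left of $s$ is a rebracketing, and the other slides come from $\phi$. The axioms follow from those for $\phi$, coherence and naturality. Setting $s=1$ recovers $\phi$ up to a rebracketing.

Conversely, let $\psi:\Gamma,S,\Delta\to W$ be balanced. Sliding $s$ gives $\psi(xs,1,y)\cong\psi(x,s,y)$, naturally in $\psi$, and similarly if $\Gamma$ is empty. This cell commutes with the slides by (B1) and (B2). So $\phi\mapsto\hat\phi$ is a quasi-inverse to substituting $1$. ∎

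**Definition.** $\mathrm{KL}(\mathcal V)$ is $\mathrm{Mod}(\mathcal V)$ with its arrows restricted to bimodules with a chosen basis. Operations and cells need not respect the bases.

By Proposition 3, $\mathrm{KL}(\mathcal V)$ is representable, and its operations are universal exactly when they are universal in $\mathrm{Mod}(\mathcal V)$. In particular the construction can be iterated.

**Comparison with (2).** Put $\mathcal T=|\mathcal V|$. Substituting the chosen universal operations turns 2-cells out of composites in $\mathcal T$ into operations, and this is an equivalence of categories. The constraints of $\mathcal T$ disappear in the translation, because they were chosen in $\mathrm{Univ}_n$ over identities. So the pseudomonads of $\mathcal T$ are those of $\mathcal V$. Right $S$-modules are the pseudoalgebras for $-\ltimes S$, and bimodules are the pseudoalgebras for $R\ltimes-$ among right modules.

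A module with basis $F$ is the free pseudoalgebra $F\ltimes S$, up to equivalence. By Lemma 2, a module map $F\ltimes S\to F'\ltimes S$ amounts to a Kleisli arrow $F\to F'\ltimes S$. The homs of $|\mathrm{KL}(\mathcal V)|$ are therefore (2), with the Kleisli bicategory presented by free pseudoalgebras. The intertwiner is $(r,f)\mapsto rf$.

A composite has basis $F\ltimes G$. The slides $r\,u(f,g)\cong u(rf,g)$ and $u(f's,g)\cong u(f',sg)$ show that its intertwiner is the composite of the two intertwiners. The horizontal composite of maps $k$ and $h$ is $(f,g)\mapsto u(kf,hg)$, which the slides of $u$ and $h$ turn into the formula of [CM, Remark 5.15]. On bases, the associativity and unit equivalences are those of $\mathcal T$. Thus $|\mathrm{KL}(\mathcal V)|$ is $\mathrm{KL}(\mathcal T)$.

## 5. The wreath product

**Theorem 4.** *Let $\mathcal V$ be representable, and let $U:\mathrm{KL}(\mathcal V)\to\mathcal V$ be the forgetful map. Then $\mathrm{Mod}(U)$ restricts to a map*
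$$\wr:\mathrm{KL}(\mathrm{KL}(\mathcal V))\to\mathrm{KL}(\mathcal V)$$
*that preserves universal operations. It therefore gives a trifunctor.*

*Proof.* Let $X:M\to N$ be an arrow of $\mathrm{KL}(\mathrm{KL}(\mathcal V))$. It has a basis $i:F'\to X$ in $\mathrm{KL}(\mathcal V)$, and $F'$ has a basis $j:F\to UF'$ in $\mathcal V$. The operation $i(f')n$ is universal in $\mathrm{KL}(\mathcal V)$. By Proposition 3(i), $i(jf)n$ is universal in $\mathcal V$. So $ij$ is a basis of $UX$, and $\mathrm{Mod}(U)$ restricts as claimed.

Let $u:X,Y\to Z$ be universal in $\mathrm{KL}(\mathrm{KL}(\mathcal V))$. Apply Proposition 3(i) three times. First, $u(if',y)$ is universal in $\mathrm{KL}(\mathcal V)$. Hence $u(ijf,y)$ is universal in $\mathcal V$. Hence the image of $u$ is universal in $\mathrm{KL}(\mathcal V)$.

Finally, the unit of $M$ goes to the unit of $UM$, and both are universal by Proposition 3(iii). Lemma 1 applies. ∎

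This is the Lack–Street wreath product. Indeed, let $M$ be a wreath around $S$, with basis $F$. Then $UM$ is carried by $F\ltimes S$, and the slides of its multiplication give
$$(fs)\cdot(f's')\cong\big(f\cdot(sf')\big)s'.$$
So one applies the intertwiner to $sf'$, then the wreath multiplication $F\ltimes F\to F\ltimes S$, and then multiplies in $S$.

Taking $\mathcal V=\mathsf{Sp}$ proves part (b).

## 6. Contextads

Composition of arrows makes $C^\downarrow$ a strict monad in $\mathsf{Sp}$. For a span $E:B\to C$, put $\tilde E=E\ltimes C^\downarrow$. Its objects are pairs $(e,\,a:de\to c)$, and it is a right $C^\downarrow$-module with basis $E$.

We use the following classical result [Ko, Ma]. Let $(L,\eta,\mu)$ be a 2-monad with an adjunction $\eta L\dashv\mu$ whose unit is the identity.

- Pseudoalgebra structures on $E$ are the right adjoints to $\eta_E$ with invertible unit. The constraints are that unit and the induced comparison of right adjoints.
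- A 1-cell between pseudoalgebras is a pseudomorphism exactly when the mate of its naturality square for $\eta$ is invertible. That mate gives its unique constraint.
- Every 2-cell between pseudomorphisms is an algebra 2-cell.

**Lemma 5.** *The assignment $E\mapsto\tilde E$ is a biequivalence $\mathrm{fSpan}(B,C)\to\mathrm{KL}(\mathsf{Sp})(B^\downarrow,C^\downarrow)$. The left action and the image of $(k,\xi)$ are*
$$b\cdot(e,a)=(b^*e,\ a\circ d\bar b),\qquad \tilde k(e,a)=(ke,\ a\circ\xi_e).\tag{4}$$
*The rebracketings of $\tilde E$ and the slides of $\tilde k$ are identities or canonical comparisons between cartesian lifts.*

*Proof.* Let $\mathcal X$ be the 2-category of all spans $B\to C$ in $\mathsf{Sp}$ and all colax maps. A colax map $E\to E'$ is exactly a strict map $E\to\tilde E'$. By Lemma 2, $E\mapsto\tilde E$ is therefore a biequivalence from $\mathcal X$ to the right modules with a basis. It commutes with the 2-monad $L=B^\downarrow\ltimes-$. So it remains to identify the $L$-pseudoalgebras in $\mathcal X$.

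We have $LE=B{\downarrow}p$, with $\eta(e)=(1,e)$ and $\mu(b',b,e)=(b\circ b',e)$. There is an adjunction $\eta L\dashv\mu$ with identity unit. Its counit $(1,b\circ b',e)\to(b',b,e)$ is $b'$ on the middle object. Thus the quoted result applies.

A right adjoint to $\eta$ in $\mathcal X$ is in particular a right adjoint over $B$. Conversely, let $\eta\dashv r$ over $B$, with counit $\epsilon$. There is exactly one $\xi$ for which $\epsilon$ is a cell $\eta\circ(r,\xi)\to1$ of $\mathcal X$, namely $\xi=d_{LE}\,\epsilon$. The unit is then a cell of $\mathcal X$ by a triangle identity. It is invertible because $\eta$ is representably fully faithful.

So pseudoalgebra structures are exactly cleavages of $p$. Here $\xi$ has components $d\bar b$, which gives (4).

A cell of $\mathcal X$ is invertible exactly when its underlying 2-cell is. Hence the pseudomorphisms are the colax maps whose mate over $B$ is invertible, that is, the cartesian ones. The constraints in the quoted result are the canonical comparisons. ∎

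**Proof of (a).** Lemma 5 identifies the homs, and sends the identity span to the identity bimodule $C^\downarrow$. By the construction in Proposition 3, the composite of $\tilde E$ and $\tilde G$ is $\widetilde{E\ltimes G}$, with universal operation
$$u\big((e,a),(y,b)\big)=\big(e,\ a\cdot(y,b)\big)=\big((e,a^*y),\ b\circ d\bar a\big).\tag{5}$$
So the horizontal composite of $(k,\xi)$ and $(h,\zeta)$ sends the basis element $(e,y)$ to
$$u\big((ke,\xi_e),(hy,\zeta_y)\big)=\big((ke,\xi_e^*hy),\ \zeta_y\circ d'\bar\xi_e\big).$$
Since $h$ is cartesian, there is a canonical isomorphism $\xi_e^*hy\cong h\xi_e^*y$, natural in both maps. It identifies this composite with that of $\mathrm{fSpan}$. ∎

**Proof of (c).** Let $\mathcal F$ be the full part of $\mathrm{KL}(\mathsf{Sp})$ on the arrow monads. It is representable, with the same universal operations. So $\mathrm{KL}(\mathcal F)$ is a full part of $\mathrm{KL}(\mathrm{KL}(\mathsf{Sp}))$. By (a) it presents $\mathrm{KL}(\mathrm{fSpan})$, and the trifunctor is the restriction of $\wr$.

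A contextad $M$ corresponds to the pseudomonad $\tilde M$ in $\mathcal F$ with unit $(I,\varepsilon)$ and multiplication $\tilde\otimes\circ u$. The map $\wr$ only forgets the $C^\downarrow$-actions and slides. By (4) and (5), the multiplication is
$$(P,f)\,(Q,g)=\tilde\otimes\big((P,f^*Q),\ g\circ d\bar f\big)=(P\otimes f^*Q,\ g\circ d\bar f\circ\delta),$$
which is (1).

The constraints are $\alpha,\lambda,\rho$, composed with the cells that translate pastings into substitutions. On bases, these cells are comparisons of cartesian lifts, as in the proof of (a). By Lemma 2 they extend from bases by slides, which are again such comparisons by Lemma 5.

Explicitly, let $R$ be the context of a third loose arrow, and put $Q'=f^*Q$ and $R'=(g\circ d\bar f)^*R$. The associator is
$$(P\otimes Q')\otimes(g\circ d\bar f\circ\delta)^*R\cong(P\otimes Q')\otimes\delta^*R'\overset{\alpha}{\cong}P\otimes(Q'\otimes R')\cong P\otimes f^*(Q\otimes g^*R).$$
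The unitors are $I\otimes\varepsilon^*P\cong P$ and $P\otimes f^*I\cong P\otimes I\cong P$, given by $\lambda$ and $\rho$. This is $\mathrm{Ctx}(M)$ as defined in [CM, Definition 3.17]. ∎

This completes the proof of the theorem.

By the proof of Theorem 4, $\wr$ does not change the span that carries a 1-cell. It therefore restricts to the 1-cells carried by spans with identity left leg. Reversing 2-cells gives the trifunctor $\mathrm{Ctx}$ from contextads to pseudocategories of [CM, §5.6].

## 7. Complement: Kleisli objects

In [CM], the wreath product is meant to take Kleisli objects. Our proof did not need this property, but it follows from Proposition 3.

**Proposition 6.** *Let $M$ be a pseudomonad on $S$ in $\mathrm{KL}(\mathcal V)$. Then $UM$ is its Kleisli object. That is, there is a left $M$-module $J:S\to UM$ such that, for every $T$, composition with $J$ is a biequivalence from $\mathrm{KL}(\mathcal V)(UM,T)$ to the 2-category of left $M$-modules $S\to T$ in $\mathrm{KL}(\mathcal V)$.*

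*Proof.* Forgetting the $S$-structure turns a left $M$-module $Z$ into a bimodule $UZ:UM\to T$ with the same basis. Let $J$ be $M$ with its left $S$-action and its right multiplication. Its middle associator comes from the first slide of the multiplication, and the unit is a basis.

The multiplication $M,J\to J$ and the action $c:J,UZ\to Z$ are balanced. At the gap labelled $UM$ we use the associator, and at the other gaps we keep the given slides. For the new slide, (B1) follows from coherence, and (B2) says that the associator commutes with the given slides. The same axioms make $J$ a left $M$-module and make $c$ $M$-linear.

Since $c(1,z)\cong z$, Proposition 3(i) shows that $c$ is universal. Hence $J\ltimes UZ\simeq Z$ as $M$-modules.

Conversely, the universal operation $u:J,Y\to J\ltimes Y$ is $M$-linear, by the definition of the action on its target. So it is also a balanced operation $UM,Y\to U(J\ltimes Y)$. By Proposition 3(i) it is universal in this role too. Hence $U(J\ltimes Y)\simeq UM\ltimes Y\simeq Y$.

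Both equivalences are pseudonatural because $c$ and $u$ are. ∎
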